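\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{Gauge Coupling Unification from Fermion Mass Hierarchies\\
on $S^1/(Z_2\times Z_2')$ Orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct a non-supersymmetric $SU(5)$ model on $S^1/(Z_2\times Z_2')$ in which the
bulk masses that generate the quark and lepton hierarchies also unify the gauge couplings.
At one loop, unification is equivalent to two sum rules for Yukawa determinants and wave
function factors, and the data satisfy them with $O(1)$ coefficients. Only the standard
model exists below $10^9$ GeV, and the proton is stable.
\end{abstract}

\noindent
We construct one five dimensional grand unified theory (GUT) which does the work of both
models of Ref.~\cite{Haba}. There, one model unifies the gauge couplings by means of new
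TeV scale scalars, and a second, supersymmetric model produces the fermion mass
hierarchies. Here the hierarchies themselves produce the unification, with no
supersymmetry and no scalar field other than the Higgs doublet. The main results are the
sum rules (\ref{sum1}) and (\ref{sum2}), and their solution in part (4).

The geometry is that of Refs.~\cite{Kawamura,HN}. The reflections $Z_2$ and $Z_2'$ have
fixed walls at $y=0$ and $y=\ell\equiv\pi R/2$, and we normalize all fields on
$0\le y\le\ell$. They act on a ${\bf 5}$ as $P=1$ and $P'={\rm diag}(-1,-1,-1,1,1)$.
Hence $SU(5)$ is intact in the bulk and at $y=0$, while the wall $y=\ell$ respects only
the standard model (SM) group. The cutoff is $\Lambda\gg1/\ell$.

\bigskip
\noindent
{\bf (1) Non-SUSY $SU(5)$ GUT with bulk matter:}

The three SM couplings do not meet, so a non-supersymmetric GUT needs a large correction
to their running. Usually new fields are chosen for this purpose.
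Refs.~\cite{Haba,HKSSU}, following Ref.~\cite{MY}, add a second doublet, leptoquarks and
adjoint scalars, whose small masses are unstable under radiative corrections. Recent four
dimensional models choose a split spectrum of extra multiplets~\cite{DMS}, or add up the
thresholds of ten or more vector-like generations and treat flavor by a separate
Froggatt-Nielsen symmetry~\cite{CHIS}. Refs.~\cite{ACS,Gherghetta} derive the correction
from compositeness, which requires a new strongly coupled sector not far above the weak
scale. We want a correction which needs no new light field and whose size is set by the
measured fermion masses and mixings.

Let $\psi=Q,U,D,L,E$ denote the left-handed SM multiplets. For each $\psi$ we put three
generations of a Dirac fermion in the bulk. The action of $Z_2'$ on it includes an overall
sign, and the whole $SU(5)$ multiplet carries the baryon number $B$ of $\psi$:
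\begin{center}
\begin{tabular}{c|cc|ccc}
 & sign & $B$ & zero mode & $(+,-)$ partners & $(+,+)$ partner\\ \hline
${\bf 10}_Q$ & $-$ & $1/3$ & $Q$ & $U',E'$ & \\
${\bf 10}_U$ & $+$ & $-1/3$ & $U$ & $Q'$ & $E'$\\
${\bf 10}_E$ & $+$ & $0$ & $E$ & $Q'$ & $U'$\\
$\overline{\bf 5}_D$ & $-$ & $-1/3$ & $D$ & $L'$ & \\
$\overline{\bf 5}_L$ & $+$ & $0$ & $L$ & $D'$ &
\end{tabular}
\end{center}
The parities refer to the left-handed components. We impose $B$ as a symmetry commuting
with $SU(5)$, as in Ref.~\cite{AS}. The Higgs doublet $H$ lives on the wall $y=\ell$, so
it has no triplet partner~\cite{HM1}. On the same wall we put three generations of Weyl
fermions $\chi_U,\chi_E$, with charges opposite to those of the two $(+,+)$ partners.
The interactions at $y=\ell$ are
\begin{equation}
\frac{1}{\Lambda}\left(h_u QUH+h_d QDH^\dagger+h_e LEH^\dagger\right)
+\frac{h_\nu}{2\Lambda^2}(LH)^2+\chi_U\kappa_U E'+\chi_E\kappa_E U'+{\rm h.c.}
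\end{equation}
The $h$'s and $\kappa/\sqrt\Lambda$ are invertible $3\times3$ matrices of order one, and
no flavor symmetry is assumed. The $\kappa$ terms remove the unwanted zero modes, so the
massless spectrum is exactly that of the SM.\footnote{All left-handed components are even
at $y=0$, so the gauge anomaly on that wall is $SU(5)$ symmetric. The anomaly at $y=\ell$
is opposite to it, since the zero modes are anomaly free. A bulk Chern-Simons term cancels
both~\cite{anomaly}.}

Each row of the table has an $SU(5)$ invariant kink mass $M_\psi(y)$. We allow it to be any
bounded Hermitian matrix function of $y$. Gauge invariance and $B$ forbid mass mixing
between different rows. The zero modes obey $(\partial_y+M_\psi)f=0$. Let the columns of
$f_\psi(y)$ be three orthonormal zero modes, and define
\begin{equation}
\eta_\psi=f_\psi(\ell)/\sqrt{\Lambda},\qquad n_\psi=-\ln|\det\eta_\psi| .
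\end{equation}
The Yukawa matrices and the neutrino mass matrix at the scale $\Lambda$ are then
\begin{equation}
Y_u=\eta_Q^Th_u\eta_U,\quad Y_d=\eta_Q^Th_d\eta_D,\quad Y_e=\eta_L^Th_e\eta_E,\quad
m_\nu=\eta_L^Th_\nu\eta_L\frac{v^2}{\Lambda},
\label{yuk}
\end{equation}
with $v=174$ GeV. A constant mass eigenvalue $M$ gives
\begin{equation}
\eta^2=\frac{2M/\Lambda}{e^{2M\ell}-1},
\label{eta}
\end{equation}
which is the familiar origin of hierarchies from localization~\cite{AHS,HM2}.

For $M\ell\gg1$ the zero mode is pushed away from the Higgs wall. Its $SU(5)$ partners
then have a light Dirac mode, of mass about $2Me^{-M\ell}$~\cite{CKS}. Thus every small
Yukawa coupling comes with an incomplete multiplet far below $\Lambda$. In particular,
the hierarchies in $U$ and $E$ bring down vector-like quark doublets $Q'$, which correct
the SM running in the required direction.

\bigskip
\noindent
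{\bf (2) Kaluza-Klein threshold corrections:}

Choi, Kim and Song~\cite{CKS} computed the Kaluza-Klein (KK) thresholds for constant
diagonal kink masses, and observed that they are of order $\ln({\rm Yukawa})$. They
applied this to supersymmetric models, where the task is to keep the effect from spoiling
a unification that already works. We now show that in our model the non-universal part
depends on $M_\psi(y)$ only through $n_\psi$. This holds for arbitrary profiles and
generation mixing, and with the wall fermions included.

Let $x_a=8\pi^2/g_a^2$ ($a=1,2,3$) be the $\overline{\rm MS}$ couplings of the SM,
extrapolated to $\Lambda$ with the SM beta functions. A heavy field of mass $m$ and Dynkin
index $T_a$ contributes to $x_a$ the amount~\cite{WH}
\begin{equation}
\frac23T_a\ln\frac{\Lambda^2}{m^2}\quad\mbox{(Dirac fermion)},\qquad
-\frac74T_a\ln\frac{\Lambda^2}{m^2}-\frac16T_a\quad\mbox{(massive vector)}.
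\label{WH}
\end{equation}
For a KK tower, dimensional regularization~\cite{CKS,CK} replaces $\sum1$ and
$\sum\ln(\Lambda^2/m^2)$ by the coefficients $k$ and $W$ in the analytic continuation
\begin{equation}
Z(s)=\sum_{m\neq0}(\Lambda^2/m^2)^s=k+Ws+O(s^2).
\end{equation}
We evaluate them by the Gel'fand-Yaglom method~\cite{GY}.

Consider one SM component of $r$ bulk generations with mass matrix $M(y)$. Define
$r\times r$ matrices $F(y)$ and $G(y)$ by
\begin{equation}
F'=-MF+G,\qquad G'=MG+zF,\qquad F(0)=1,\quad G(0)=0 .
\label{FG}
\end{equation}
At $z=-m^2$ these are the mode equations for a component which is even at $y=0$. The
condition at $y=\ell$ is $\det N(z)=0$, where
\begin{equation}
N=\begin{cases}
F(\ell) & \mbox{type I: parity }(+,-),\\
G(\ell) & \mbox{type II: parity }(+,+)\mbox{ with zero modes},\\
G(\ell)+\kappa^\dagger\kappa F(\ell) & \mbox{type III: parity }(+,+)\mbox{ mixed with }\chi .
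\end{cases}
\end{equation}
The last line is the natural boundary condition of the mass-squared form
$\int|f'+Mf|^2dy+|\kappa f(\ell)|^2$. All three problems are self-adjoint and
non-negative, so the zeros of $\det N$ are real.

For real $z$, Eq.~(\ref{FG}) implies that $F^\dagger G$ is Hermitian and that
\begin{equation}
\left[F^\dagger\partial_zG-G^\dagger\partial_zF\right]_{y=\ell}
=\int_0^\ell F^\dagger F\,dy>0 .
\label{wr}
\end{equation}
At a zero of $\det N$, the cokernel of $N$ is $G(\ell)\ker N$ for type I and
$F(\ell)\ker N$ for the other types. By Eq.~(\ref{wr}), $\partial_zN$ pairs the kernel and
the cokernel non-degenerately. The order of the zero is therefore the number of modes.
Since $\det N$ is entire of order $1/2$ in $z$, Hadamard's theorem gives
\begin{equation}
\Phi(p)\equiv\prod_{m\ne0}\left(1+\frac{p^2}{m^2}\right)=\frac{\det N(p^2)}{\det N(0)},
\label{had}
\end{equation}
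where for type II one replaces $N(z)$ by $N(z)/z$.

At $z=0$ we have $G=0$ and $F=F_0$, with $\det F_0(\ell)=\exp(-\int{\rm tr}M\,dy)$. The
orthonormal zero modes are $F_0\,(\int F_0^\dagger F_0\,dy)^{-1/2}$. Using Eq.~(\ref{wr})
for type II, the denominators in Eq.~(\ref{had}) are
\begin{equation}
\mbox{I: }\det F_0(\ell),\qquad
\mbox{II: }\frac{\det\int F_0^\dagger F_0\,dy}{\det F_0(\ell)}
=\frac{\det F_0(\ell)}{\Lambda^r|\det\eta|^2},\qquad
\mbox{III: }\det(\kappa^\dagger\kappa)\det F_0(\ell).
\label{ir}
\end{equation}

For large $p=\sqrt z$, put $F=e^{py}(\alpha+\beta)$ and $G=pe^{py}(\alpha-\beta)$. Then
$\alpha'=-M\beta$ and $\beta'=-2p\beta-M\alpha$, with $\alpha(0)=\beta(0)=1/2$. With
$\mu=\sup\|M\|$, integration gives
\[
\|\beta(y)\|\le\frac12e^{-2py}+\frac{\mu}{2p}\sup\|\alpha\|,\qquad
\Big\|\alpha(y)-\frac12\Big\|\le\mu\int_0^\ell\|\beta\|\,dy .
\]
Hence both $F(\ell)$ and $G(\ell)/p$ equal $\frac12e^{p\ell}[1+O(1/p)]$, whatever the
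profile $M(y)$ is. For each type we therefore have
$\ln\Phi=rp\ell+2c_1\ln(p/\Lambda)+c_0+O(1/p)$ with constants $c_0$ and $c_1$. Now use
\[
Z(s)=\frac{2s\sin\pi s}{\pi}\int_0^\infty\frac{dp}{p}
\Big(\frac{\Lambda}{p}\Big)^{2s}\ln\Phi(p),\qquad \tfrac12<s<1 .
\]
Splitting the integral at $p=\Lambda$ shows that its continuation is
$c_1/(2s^2)+c_0/(2s)$ plus terms regular at $s=0$. Thus $k=c_1$ and $W=c_0$.
Eq.~(\ref{ir}) then gives $k_{\rm I}=0$, $k_{\rm II}=-r/2$, $k_{\rm III}=r/2$, and
\begin{equation}
W_{\rm I}=\int_0^\ell{\rm tr}M\,dy-r\ln2,\qquad
W_{\rm II}=W_{\rm I}+\ln|\det\eta|^2,\qquad
W_{\rm III}=W_{\rm I}-\ln\det\frac{\kappa^\dagger\kappa}{\Lambda}.
\label{W}
\end{equation}

All components of an $SU(5)$ multiplet have the same $W_{\rm I}$, so this piece shifts the
three $x_a$ equally. The gauge towers are the case $r=1$, $M=0$, $\eta^2=1/(\Lambda\ell)$.
The SM gauge bosons are of type II with index $C_a=(0,2,3)$, and the $X,Y$ bosons are of
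type I with index $5-C_a$. Inserting Eq.~(\ref{W}) into Eq.~(\ref{WH}), we obtain
\begin{equation}
x_a=x_G+\delta_a+\frac74C_a\,\xi-\frac43S_a,\qquad
S_a=\sum_\psi T_a(\psi)\,n_\psi,\qquad \xi=\ln(\Lambda\ell)+\frac1{21}.
\label{master}
\end{equation}
Here $x_G$ collects all $SU(5)$ symmetric terms. The quantity $\delta_a$ is $8\pi^2$ times
the coefficient of the gauge kinetic term on the wall $y=\ell$, plus
$-\frac23T_a\ln\det(\kappa^\dagger\kappa/\Lambda)$ for each type III partner. It does not
depend on $M_\psi(y)$. For constant diagonal masses without wall fermions,
Eq.~(\ref{master}) agrees with Eq.~(48) of Ref.~\cite{CKS}, up to the scheme dependent
constant $1/21$.

\bigskip
\noindent
{\bf (3) Sum rules:}

Eq.~(\ref{master}) contains five unknown numbers $n_\psi$, but the fermion masses fix three
combinations of them. Determinants have been used in this way in supersymmetric theories,
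for anomalous $U(1)$ charges~\cite{BR} and for wave function factors~\cite{DGPP}. There
one requires $S_1=S_2=S_3$. We need instead a definite, large difference among the $S_a$.

Writing out the indices,
\[
S_1=\frac{n_Q+8n_U+2n_D+3n_L+6n_E}{10},\qquad S_2=\frac{3n_Q+n_L}{2},\qquad
S_3=\frac{2n_Q+n_U+n_D}{2},
\]
so that $\frac53S_1+S_2-\frac83S_3=(n_L+n_E)-(n_Q+n_D)$. With $\rho_f=\ln|\det h_f|$,
Eq.~(\ref{yuk}) gives $n_Q+n_U=\rho_u-\ln|\det Y_u|$, and likewise for $n_Q+n_D$ and
$n_L+n_E$. Eliminating $x_G$ from Eq.~(\ref{master}), we find
\begin{align}
\frac53x_1+x_2-\frac83x_3&=-\frac{21}{2}\,\xi
+\frac43\ln\left|\frac{\det Y_e}{\det Y_d}\right|+\Delta_1,
\label{sum1}\\
3n_Q+n_L&=\frac32(x_3-x_2)-\frac{21}{8}\,\xi-\ln|\det Y_u\det Y_d|+\Delta_2,
\label{sum2}
\end{align}
where
\[
\Delta_1=\tfrac53\delta_1+\delta_2-\tfrac83\delta_3+\tfrac43(\rho_d-\rho_e),\qquad
\Delta_2=\tfrac32(\delta_2-\delta_3)+\rho_u+\rho_d .
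\]
The remaining equation only fixes $x_G$. These two relations are therefore necessary and
sufficient for unification at one loop.

The $\Delta$'s involve only wall coefficients, and no logarithm of a hierarchy.
Eq.~(\ref{sum1}) fixes the unification scale, for given $\Lambda\ell$, however the fermions
are localized. Eq.~(\ref{sum2}) fixes how much of the mass hierarchy is carried by the weak
doublets. The doublet factors also control the quark mixing angles and the neutrino
masses, so this relation can be tested. To our knowledge, it has not been noticed before
that the SM couplings unify in this way.

\bigskip
\noindent
{\bf (4) Comparison with the data:}

We take the $\overline{\rm MS}$ inputs at $M_Z$ from Ref.~\cite{AHSaad}:
\begin{gather*}
g_a=(0.461228,\ 0.65096,\ 1.2123),\qquad
(|V_{us}|,|V_{cb}|,|V_{ub}|)=(0.2251,\ 0.04193,\ 0.00370),\\
y_{u,c,t}=(7.04\times10^{-6},\ 3.56\times10^{-3},\ 0.967),\qquad
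y_{d,s,b}=(1.54\times10^{-5},\ 3.06\times10^{-4},\ 0.01630),\\
y_{e,\mu,\tau}=(2.777\times10^{-6},\ 5.850\times10^{-4},\ 9.938\times10^{-3}).
\end{gather*}
We run them to $\Lambda_0=2\times10^{15}$ GeV, where $t=\ln(\Lambda_0/M_Z)=30.719$. Solving
the two-loop SM equations~\cite{MV} by one iteration gives
\begin{gather*}
x_a=x_a(M_Z)-b_at-\frac12\sum_bb_{ab}I_b+d_aJ,\qquad
I_a=-\frac{1}{b_a}\ln\Big(1-\frac{b_at}{x_a(M_Z)}\Big),\\
b_a=\begin{pmatrix}41/10\\-19/6\\-7\end{pmatrix},\qquad
b_{ab}=\begin{pmatrix}199/50&27/10&44/5\\9/10&35/6&12\\11/10&9/2&-26\end{pmatrix},\qquad
d_a=\begin{pmatrix}17/10\\3/2\\2\end{pmatrix},
\end{gather*}
where $J=\int y_t^2\,dt/(16\pi^2)$. At one loop each Yukawa coupling is multiplied by
$\exp(3J-\frac12c_f\cdot I)$, with $c_u=(\frac{17}{20},\frac94,8)$,
$c_d=(\frac14,\frac94,8)$ and $c_e=(\frac94,\frac94,0)$. There is a further factor
$e^{3J/2}$ for $y_t,V_{cb},V_{ub}$, and $e^{-3J/2}$ for $y_b$. The top quark equation
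integrates to
\[
e^{-9J}=1-\frac{9y_t^2(M_Z)}{16\pi^2}\int_0^te^{-c_u\cdot I}dt' .
\]
The last integral is $9.63$, so $J=0.080$, while $I_a=(0.1011,\,0.1327,\,0.2300)$. At
$\Lambda_0$ we obtain
\begin{gather}
x_a=(243.95,\ 281.91,\ 271.55),\qquad |V_{cb}|=0.0473,\qquad |V_{ub}|=0.0042,\nonumber\\
-\ln|\det Y_{u,d,e}|=(20.03,\ 25.94,\ 24.92).
\end{gather}

For $\Delta_1=0$, Eq.~(\ref{sum1}) holds at $\Lambda=\Lambda_0$ with $\xi=3.523$, that is,
$\Lambda\ell=32.3$. Moving away from this point with $dx_a/dt=-b_a$, the sum rules become
\begin{align}
\Lambda&\simeq2\times10^{15}\ {\rm GeV}\times(\Lambda\ell/32)^{0.47}\,e^{-0.045\Delta_1},
\label{num1}\\
3n_Q+n_L&\simeq21.2+0.1\ln(\Lambda\ell/32)+\varepsilon,
\label{num2}
\end{align}
where
\[
\varepsilon=\Delta_2-\tfrac{69}{268}\Delta_1
=\rho_u+0.66\rho_d+0.34\rho_e-0.43\delta_1+1.24\delta_2-0.81\delta_3 .
\]
Eq.~(\ref{num2}) is almost independent of the radius. Unit variations of the $\rho_f$ and
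$\delta_a$, added in quadrature, give $|\varepsilon|\simeq2$. One unit of $3n_Q+n_L$
corresponds to a change of about $2\%$ in $\alpha_s(M_Z)$.

If the $\eta_\psi$ were $SU(5)$ symmetric, as in the usual unified flavor
patterns~\cite{BB,CH}, we would have $S_2=S_3$ and $3n_Q+n_L\simeq46$. The gap between 46
and 21 is the familiar failure of SM unification.

We can estimate the same number from flavor data, up to $O(1)$ coefficients. The neutrino
mass operator grows by $e^{6J-3I_2/2}=1.3$ between $M_Z$ and $\Lambda_0$, if the Higgs
quartic coupling is neglected~\cite{ADKLR}. Eq.~(\ref{yuk}) then gives
\begin{equation}
(m_1m_2m_3)^{1/3}=0.011\ {\rm eV}\times|\det h_\nu|^{1/3}\,e^{-2n_L/3}\,
\frac{\Lambda_0}{\Lambda}.
\end{equation}
For normal ordering with $m_1$ between 1 and 10 meV, the left side is $0.008$ to $0.019$
eV. Hence $|n_L|<1$ for $|\det h_\nu|=1$ and $\Lambda=\Lambda_0$.

For the quarks, $|V_{ij}|\sim\eta_{Qi}/\eta_{Qj}$ with $i<j$, and the top mass requires
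$\eta_{Q3}\sim1$. Thus $|\det\eta_Q|/\eta_{Q3}^3$ is about $|V_{us}||V_{cb}|^2$ or
$|V_{ub}||V_{cb}|$. With $n_L=0$ and $\eta_{Q3}=1$, these give $3n_Q+n_L=22.8$ and $25.6$.
With $\eta_{Q3}=\sqrt{y_t}$ they give $26.3$ and $29.1$. These estimates close between
$68\%$ and $94\%$ of the gap.

The remainder is within the reach of the $O(1)$ coefficients, as we now show by an explicit
solution. Take $\Lambda=\Lambda_0$, $\Lambda\ell=32.3$, $\kappa^\dagger\kappa=\Lambda$, and
no wall gauge kinetic terms, so that $\delta_a=0$. Let $|\det h_f|=1$, $\eta_L=1$ and
$\eta_Q={\rm diag}(\lambda^3,\lambda^2,1)$. Then Eq.~(\ref{sum2}) reads
$-15\ln\lambda=21.18$, or
\begin{equation}
\lambda=0.244 .
\end{equation}
For this standard texture, unification returns a value close to the Cabibbo angle, although
no measured mixing angle enters Eq.~(\ref{sum2}). We complete the solution with
\[
\eta_{Ui}=y_{u_i}/\eta_{Qi},\quad \eta_{Di}=y_{d_i}/\eta_{Qi},\quad \eta_{Ei}=y_{e_i},\quad
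h_u=h_e=1,\quad h_d=\eta_Q^{-1}V^*\eta_Q .
\]
This reproduces all charged fermion masses and the CKM matrix $V$, including its phase.
It has $|\det h_d|=1$ and\footnote{The small entries below the diagonal reflect a choice of
right-handed basis. Any $Y_d$ can be made triangular by a rotation of $D$.}
\[
|h_d|\simeq\begin{pmatrix}0.97&0.92&0.29\\0.05&0.97&0.80\\0.00&0.00&1.00\end{pmatrix}.
\]
Eq.~(\ref{eta}) gives the constant kink masses, all of which satisfy $|M|\le\Lambda/2$:
\begin{center}
\begin{tabular}{c|c|c|c}
$\psi$ & $\eta_\psi$ & $M_\psi\ell$ & $n_\psi$\\ \hline
$Q$ & $0.0145,\ \ 0.0594,\ \ 1$ & $3.5,\ \ 1.7,\ \ -16.2$ & $7.06$\\
$U$ & $2.03\times10^{-4},\ \ 0.0251,\ \ 0.456$ & $8.2,\ \ 2.8,\ \ -3.4$ & $12.97$\\
$D$ & $4.59\times10^{-4},\ \ 2.22\times10^{-3},\ \ 6.23\times10^{-3}$
    & $7.3,\ \ 5.6,\ \ 4.4$ & $18.88$\\
$L$ & $1,\ \ 1,\ \ 1$ & $-16.2,\ \ -16.2,\ \ -16.2$ & $0$\\
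$E$ & $2.71\times10^{-6},\ \ 5.72\times10^{-4},\ \ 9.71\times10^{-3}$
    & $12.7,\ \ 7.1,\ \ 3.9$ & $24.92$
\end{tabular}
\end{center}
As a check, we evaluate $x_G=x_a-\frac74C_a\xi+\frac43S_a$ for each gauge group:
\begin{align*}
U(1)_Y:&\quad 243.95+39.75=283.7,\\
SU(2)_L:&\quad 281.91-12.33+14.12=283.7,\\
SU(3)_c:&\quad 271.55-18.50+30.65=283.7 .
\end{align*}
The neutrino data are reproduced by $h_\nu=U_\nu^*\,{\rm diag}(0.28,\,0.81,\,4.4)\,
U_\nu^\dagger$, where $U_\nu$ is the lepton mixing matrix. This has $|\det h_\nu|=1$ and
gives the masses $(3.2,\,9.2,\,50)$ meV. No separate seesaw scale is needed.

The sum rule also relates small quark mixing to large lepton mixing. If $\|M(y)\|\le
\Lambda$, a normalized zero mode obeys $\partial_y|f|^2\le2\Lambda|f|^2$. Integrating from
the minimum of $|f|^2$ gives $|f(\ell)|^2\le2\Lambda+1/\ell$, so for $\Lambda\ell=32$ every
singular value of $\eta_L$ is below $1.43$. Suppose that $|\det\eta_Q|\le10^{-3}$, as the
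CKM angles indicate. Then Eq.~(\ref{num2}) gives $n_L\le0.5+\varepsilon$, and all three
singular values of $\eta_L$ lie between $0.29\,e^{-\varepsilon}$ and $1.43$. Unification
thus leaves no room for a strong hierarchy among the lepton doublets. This is the condition
for neutrino anarchy~\cite{anarchy}, which in Ref.~\cite{Haba} is arranged by a choice of
parities.

\bigskip
\noindent
{\bf (5) Accuracy and proton stability:}

Eqs.~(\ref{sum1}) and (\ref{sum2}) are derived with one-loop matching of the gauge
couplings and tree level matching of the Yukawa couplings. Wall kinetic terms of the
fermions and higher derivative operators are left out. We have not computed the two-loop
thresholds. A leading-logarithm estimate of their gauge part is
\[
\frac1x\sum_jT_a(j)\Big[\frac{10}{3}C_a-2C(j)\Big]\ln\frac{\Lambda}{m_j},
\]
where $j$ runs over the light partners, $C(j)$ is the sum of their three quadratic
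Casimirs, $m_j\sim\eta\Lambda$, and $x\sim220$. For our solution this is about
$(-0.6,\,0.8,\,1.5)$, comparable to the $\delta_a$ allowed for above.

The numerical test assumes $\delta_a=O(1)$, as is usual in orbifold GUTs~\cite{HN,CKS}.
This is best justified when the theory is strongly coupled at $\Lambda$, which means
$\Lambda\ell$ of order $10^2$. Raising $\Lambda\ell$ to 300 moves $\Lambda$ to
$6\times10^{15}$ GeV and hardly changes Eq.~(\ref{num2}). Because of the unknown wall
coefficients, the relation between unification and flavor has logarithmic accuracy, and
individual masses and angles are not predicted. The Higgs mass must still be tuned, as in
the SM.

Finally, the $X,Y$ bosons have the mass $1/R\simeq1\times10^{14}$ GeV, which would be
excluded in a conventional GUT. Here they have $B=0$ and connect each SM fermion only to
its heavy partners. Since $B$ is conserved in the bulk and on both walls, the proton is
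stable to all orders of perturbation theory. Electroweak instantons change $B$ by three
units and cannot induce its decay either. As in Ref.~\cite{AS}, the same symmetry makes the
lightest partner stable. In our solution this is a colored partner of the electron, with a
mass of a few times $10^9$ GeV, so the temperature after inflation must stay well below
that mass. An observation of $p\to e^+\pi^0$, the leading mode in both models of
Ref.~\cite{Haba}, would exclude the present model.

\end{document}
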